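\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}

\title{Periodic orbits of projective billiards:\\ triangles without smoothness, and Ivrii's problem in all periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In a billiard, a point travels in straight lines inside a domain and rebounds on its wall. The Euclidean rule for the rebound uses the metric only to single out one line at each point of the wall, the normal. Tabachnikov \cite{T1,T2} proposed to replace the normals by an arbitrary field $L$ of transverse lines. The velocity is split into a tangential component and a component along $L$, and the latter changes sign. The resulting \emph{projective billiards} include the Euclidean, pseudo-Euclidean, spherical and hyperbolic ones. In $\R^d$ a trajectory is determined by two consecutive impacts, so the phase space has dimension $2d-2$. We study how much of it periodic orbits can fill.

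\subsection*{Ivrii's conjecture}

Ivrii \cite{I} conjectured that the periodic orbits of a smooth Euclidean billiard have measure zero. This was proved for generic domains by Petkov and Stojanov \cite{PS} and for convex analytic ones by Vasiliev \cite{Va}. Period three was settled by Rychlik \cite{R} and Stojanov \cite{S} in the plane and by Vorobets \cite{Vo} in all dimensions; see also Wojtkowski \cite{W}. Merenkov and Zharnitsky \cite{MZ} showed that the triangular orbits of a planar $\C^3$ billiard have Hausdorff dimension at most one. Period four in the plane is due to Glutsyuk and Kudryashov \cite{GK}, and the recent preprint \cite{P} announces the planar Euclidean conjecture for all periods.

On the sphere the statement fails, because of the triangle with three right angles \cite{BKNZ}. Its projective image is the \emph{right-spherical billiard}: three non-concurrent lines of $\RP^2$, each endowed with the lines through the opposite vertex. A billiard with an open set of $k$-periodic orbits is called \emph{$k$-reflective}. Our starting point is the following classification, obtained by complexification and prolongation of Pfaffian systems.

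\begin{known}[Fierobe \cite{F1,F2}]
Let the mirrors and the line fields be $\C^\infty$-smooth. In the plane, every $3$-reflective local projective billiard is right-spherical. In dimension $d\ge3$, triangular orbits have measure zero.
\end{known}

For larger periods, Fierobe \cite{F3} found $k$-reflective polygons for even $k\ge 4$. Gonz\'alez \cite{G} recently found them for all $k\ge3$, and studied in detail the pentagons whose transverse lines are concurrent on each side. These examples are planar.

\subsection*{Results obtained in this paper}

Our first result removes the smoothness from Fierobe's theorem and, in the plane, replaces open sets by sets of positive measure. A local billiard is called \emph{measurable} if its mirrors are rectifiable sets and its line fields are Borel (Definition \ref{def}). This covers any Lipschitz domain, and so any convex body, with any Borel transverse field. An orbit \emph{belongs} to a right-spherical billiard if the tangent and transverse lines at its vertices are those of that billiard.

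\begin{main}\label{A}
Let $(S_1,S_2,S_3)$ be a measurable local projective billiard in $\R^d$.
\begin{enumerate}
\item[1)] If $d=2$, there are at most countably many right-spherical billiards such that almost every triangular orbit belongs to one of them. If the $S_j$ are $\C^1$ curves and the billiard is $3$-reflective at some orbit, then it is right-spherical near the vertices of that orbit.
\item[2)] If $d\ge3$, triangular orbits have measure zero.
\end{enumerate}
\end{main}

In particular, triangular orbits have measure zero in every Lipschitz domain of Euclidean or hyperbolic space (Corollary \ref{lip}). With a little smoothness we get the optimal bound on their dimension. We call a set \emph{thin} if it is covered by countably many $\C^1$ hypersurfaces.

\begin{main}\label{B}
Let the mirrors be $\C^3$ and the line fields $\C^2$.
\begin{enumerate}
\item[1)] If $d=2$, the triangular orbits having a vertex of non-zero curvature form a thin set.
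\item[2)] If $d\ge3$, the set of all triangular orbits is thin.
\end{enumerate}
These sets have Hausdorff dimension at most $2d-3$, and this value is attained.
\end{main}

One would like the same conclusion for the other periods, or at least for odd periods in high dimension. This fails in every remaining case.

\begin{main}\label{Cc}
For every $d\ge2$ and $k\ge4$, there is a bounded convex domain of $\R^d$, with $\C^\infty$ boundary and $\C^\infty$ transverse line field, having an open set of orbits of least period $k$.
\end{main}

A $2$-periodic orbit runs along a line of the field, so these orbits always have measure zero. We obtain the complete list: \emph{$k$-periodic orbits have measure zero in all projective billiards of $\R^d$ if and only if $k=2$, or $k=3$ and $d\ge3$.}

The tables of Theorem \ref{Cc} have flat pieces. On other tables, no smooth choice of line field can produce a counterexample, whatever the period.

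\begin{main}\label{D}
Let $d\ge2$, and let $S\subset\R^d$ be
\begin{enumerate}
\item[1)] an ellipsoid, or
\item[2)] a generic closed connected $\C^\infty$ hypersurface.
\end{enumerate}
Then for \emph{every} $\C^\infty$ transverse line field on $S$, the set of all periodic orbits inside $S$ is thin. In particular it has measure zero.
\end{main}

Here generic refers to a residual set of embeddings in the $\C^\infty$ topology. This set does not depend on the line field.

Section \ref{s1} contains the definitions and Section \ref{s2} the examples. Section \ref{s3} proves Theorems \ref{A} and \ref{B}. We show there that a set of triangles of positive measure forces the frames to be $\C^1$ on large sets. We then linearize the closing condition and differentiate once more with one vertex fixed, a scheme which goes back to the Euclidean proofs \cite{R,W}. Section \ref{s4} proves Theorem \ref{D}. For ellipsoids we use an algebraic substitute for analytic continuation to grazing rays, the classical argument for convex analytic tables. For generic tables we use Abel's elimination method from web geometry \cite{PP}.

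\subsection*{Perspectives}

We have not been able to decide whether Theorem \ref{D} holds for every smooth table of positive curvature. Nor do we classify the $k$-reflective billiards for $k\ge4$: Theorem \ref{Cc} settles only their existence.

\section{Projective billiards}\label{s1}

In this section we fix the definitions and write the reflection law as a vector equation. Throughout, $n=d-1$, and mirrors carry the $n$-dimensional Hausdorff measure.

\subsection{Line-framed sets and their orbits}

A \emph{frame} at $p\in\R^d$ is a pair $(H,L)$ formed by a hyperplane and a line which meet transversally at $p$. Its \emph{reflection} is the affine involution which fixes $H$ pointwise and reverses $L$.

\begin{definition}\label{def}
A \emph{line-framed set} is a Borel set $S\subset\R^d$ with a Borel field of frames $(H(p),L(p))$, such that, outside a null set, $S$ is a countable union of Borel subsets of $\C^1$ hypersurfaces on which $H$ is the tangent hyperplane. A \emph{measurable local projective billiard} is a cyclically ordered family $(S_1,\dots,S_k)$ of line-framed sets.

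A \emph{$k$-periodic orbit} is a family of points $p_j\in S_j$ such that, for each $j$ modulo $k$, the points $p_{j\pm1}$ lie strictly on the same side of $H(p_j)$, and the reflection at $p_j$ exchanges the lines $p_{j-1}p_j$ and $p_jp_{j+1}$.
\end{definition}

Lipschitz hypersurfaces have the required decomposition \cite[3.1.16]{Fe}. For the billiard in a domain $\Omega$, we take $S_j=\partial\Omega$ and ask that the open sides of the orbit lie in $\Omega$.

A set of orbits is called null, or thin, if the set of its pairs $(p_1,p_2)$ is so in $S_1\times S_2$. The billiard is \emph{$k$-reflective at an orbit} if all pairs close to $(p_1,p_2)$ extend to $k$-periodic orbits close to it. A triangular orbit is never contained in a line, since its middle vertex would violate the condition on sides.

\subsection{The reflection law in homogeneous coordinates}

View $\R^d$ as an affine chart of $\mathbb P(V)$, where $V=\R^{d+1}$, and use the same letter for a point and for a lift to $V$. A frame at $p$ is given by $\xi\in V^*$ and $\nu\in V$ with
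\[
\xi(p)=0,\qquad \xi(\nu)=1,\qquad H=\mathbb P(\ker\xi),\qquad L=\mathbb P(\R p+\R\nu).
\]
On the lines through $p$, the reflection is induced by the map $v\mapsto2\xi(v)\nu-v$ of $V/\R p$, which preserves $\xi$. So for $p^\pm\notin H$, it exchanges the lines $pp^-$ and $pp^+$ if and only if
\begin{equation}\label{law}
\frac{p^-}{\xi(p^-)}+\frac{p^+}{\xi(p^+)}\equiv2\nu\pmod{p}.
\end{equation}

\subsection{Thin sets}

\begin{lemma}\label{thin}
If $f$ is a vector-valued $\C^1$ function, then $\{f=0,\ df\ne0\}$ is thin. If $f$ is $\C^\infty$, its zeros of finite order form a thin set.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to the components of $f$, and in the second case to all their partial derivatives.
\end{proof}

\section{Examples of $k$-reflective billiards in any dimension}\label{s2}

In this section we prove Theorem \ref{Cc}. The construction extends the two parallel ``converging mirrors'' of \cite{F3}. The point is to focus with different strengths in different directions.

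\begin{proof}[Proof of Theorem \ref{Cc}]
Write the points of $\R^d$ as $(q,y)$, with $q=(z,w)\in\R\times\R^{d-2}$. Let $C$ be a diagonal $n\times n$ matrix. On the floor $y=0$ take the lines directed by $(Cq-q,1)$, and on the ceiling $y=1$ those directed by $(Cq-q,-1)$. By \eqref{law}, the successive impacts of a trajectory in this slab satisfy
\begin{equation}\label{rec}
q_{j-1}+q_{j+1}=2Cq_j .
\end{equation}
If a diagonal entry of $C$ is $\cos\theta$ with $0<\theta<\pi$, the corresponding coordinate of $q_j$ is a linear combination of $\cos j\theta$ and $\sin j\theta$.

\emph{Even $k\ge4$.} Take $C=\cos(2\pi/k)\,\mathrm{Id}$. Every non-zero solution of \eqref{rec} has least period $k$. As $k$ is even, so has the trajectory.

\emph{Odd $k\ge5$.} Write $k=m+1$, with $m\ge4$ even, and take
\[
C=\operatorname{diag}\Bigl(\cos\frac\pi m,\ \cos\frac{2\pi}m,\dots,\cos\frac{2\pi}m\Bigr).
\]
Then $z_{j+m}=-z_j$ and $w_{j+m}=w_j$. Consider the open set of solutions with $z_j=a\sin(\pi(j-t)/m)$, where $a>0$ and $0<t<1$. The sequence $z_j$ does not vanish, and it changes sign exactly once every $m$ steps.

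Add the wall $z=0$, with its Euclidean normals. The line fields of the slab are invariant under $z\mapsto-z$, so the folding $z\mapsto|z|$ turns our trajectories into trajectories of the half-slab $z\ge0$. They close after $m$ reflections on the floor and ceiling and exactly one on the wall. Their least period is therefore $k$.

In both cases, choose one of these orbits and cut the slab or half-slab down to a large box containing it. The vertices are interior to facets. Round off the edges of the box, keeping it convex and unchanged near the vertices. Extend the inward vector field directing $L$ from neighbourhoods of the vertices by a partition of unity. Orbits close to the chosen one are not affected.
\end{proof}

For $m=2$ and $d\ge3$ the construction breaks down, because the recurrence for $w_j$ has the double root $-1$. This agrees with Theorem \ref{A}.

\section{Triangular orbits}\label{s3}

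In this section we prove Theorems \ref{A} and \ref{B}. Indices are taken modulo $3$.

\subsection{Regularity of the frames}

Consider a measurable billiard. We first discard the orbits with a vertex in one of the null sets of Definition \ref{def}. They form a null set. This is clear for $p_1$ and $p_2$. For $p_3$, fix $p_2$. The lines joining $p_2$ to a null set form a null set of directions, and so do their reflections. The points where the latter meet a $\C^1$ hypersurface transversally form a null set, and Fubini's theorem applies.

We split the other orbits into countably many parts. We may thus assume that each $S_j$ is a Borel subset of a $\C^1$ hypersurface $\Gamma_j$ tangent to $H$. We may also take the $\Gamma_j$ so small that, for $i\neq j$, the central projection from any point of $\Gamma_i$ maps $\Gamma_j$ diffeomorphically onto an open subset of $\RP^n$. Two vertices of an orbit then determine the third.

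For fixed $t\in S_1$, the reflection at $t$ induces a $\C^1$ diffeomorphism $\varphi_t$ between open subsets of $\Gamma_2$ and $\Gamma_3$, and $\varphi_t(p_2)=p_3$ for every orbit $(t,p_2,p_3)$. The same holds at the other vertices. By Fubini's theorem, the notion of a null set of orbits does not depend on which two vertices are used.

\begin{lemma}\label{reg}
Every Borel set $E$ of triangular orbits of positive measure has a Borel subset $E'$ of positive measure with the following property. For each $j$, the frames at the $j$-th vertices of the orbits in $E'$ are values of a $\C^1$ field of frames defined on an open subset of $\Gamma_j$.
\end{lemma}

At the other points of $\Gamma_j$, the hyperplanes of this field need not be tangent.

\begin{proof}
It is enough to treat $j=2$, and then to repeat the argument. View $E$ in $S_1\times S_2$, and let $G_0$ be the set of $s\in S_2$ whose fibre $E_s\subset S_1$ has positive measure. The set $G_0$ has positive measure. For $s\in G_0$, almost every $(n+2)$-tuple of $E_s$ is seen from $s$ as a projective basis of $\RP^n$. By Fubini's theorem, there are points $t_0,\dots,t_{n+1}$ and a Borel set $G\subset G_0$ of positive measure such that, for all $s\in G$, the $t_a$ lie in $E_s$ and the directions of the lines $st_a$ form a projective basis.

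Let $s_0\in G$ be a density point. For $s\in\Gamma_2$ near $s_0$, let $\sigma(s)$ be the unique projective transformation of $\RP^n$ which sends the direction of $st_a$ to that of $s\varphi_{t_a}(s)$ for every $a$. It is a $\C^1$ function of $s$. For $s\in G$, it is induced by the reflection at $s$.

Lift $\sigma$ to a $\C^1$ family of matrices, equal at $s_0$ to the linear part of the reflection. The eigenvalue close to $-1$ is simple, so its eigenline and the complementary invariant hyperplane are $\C^1$ in $s$. For $s\in G$ near $s_0$, they are the directions of $L(s)$ and $H(s)$. When $d=2$ these two cannot be interchanged, because $H(s)=T_s\Gamma_2$ is close to $H(s_0)$. The orbits of $E$ with second vertex in $G$ and near $s_0$ have positive measure, since $G\subset G_0$.
\end{proof}

\subsection{First variation of the closing condition}

We now treat two situations together.
\begin{itemize}
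\item[--] \emph{Measurable case.} The set $E$ has the property of $E'$ in Lemma \ref{reg}, and \emph{negligible} means null.
\item[--] \emph{Smooth case.} The hypotheses of Theorem \ref{B} hold, $E$ is the set of all triangular orbits, and \emph{negligible} means thin.
\end{itemize}
We work locally, and represent the fields of frames by $\C^1$ maps $(p_j,\xi_j,\nu_j)$ on $\Gamma_j$. In the smooth case they are $\C^2$. At the vertices of the orbits of $E$ we have $\xi_j\circ dp_j=0$, and $dp_j$ identifies the tangent space of $\Gamma_j$ with
\[
T_j=\ker\xi_j/\R p_j .
\]
Near an orbit of $E$, let $\Sigma_j\subset\Gamma_1\times\Gamma_2\times\Gamma_3$ be the set of triples satisfying \eqref{law} at the $j$-th vertex. By transversality, it is a $\C^1$ manifold of dimension $2n$, on which both $(p_{j-1},p_j)$ and $(p_j,p_{j+1})$ are coordinates. Hence thinness of a subset of $E$ does not depend on the pair of vertices used either.

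Put $a_{ij}=\xi_i(p_j)$, which is non-zero for $i\ne j$, and $q_j^\pm=p_{j\pm1}/a_{j,j\pm1}$. On $\Sigma_j$, define $c_j,\tau_j\in\R$ and $u_j\in T_j$ by
\[
q_j^-+q_j^+=2\nu_j+c_jp_j,\qquad
u_j=\tfrac12(q_j^+-q_j^-),\qquad
\tau_j=\frac{a_{j+1,j-1}}{a_{j+1,j}\,a_{j,j-1}} .
\]
We have $u_j\ne0$, since the triangle is not contained in a line.

Fix an orbit of $E$, and let $\partial_v$ denote the derivative along $v\in T_j$. We have $(\partial_v\xi_j)(p_j)=-\xi_j(\partial_vp_j)=0$. So we may define a bilinear form and an endomorphism of $T_j$ by
\[
B_j(v,w)=(\partial_v\xi_j)(w),\qquad
N_jv=\partial_v\nu_j+(\partial_v\xi_j)(\nu_j)\,\nu_j .
\]
Both depend only on the $j$-th vertex. We also set
\[
M_jv=2N_jv+2B_j(v,u_j)u_j+c_jv,\qquad Z=\ker\xi_1\cap\ker\xi_2\cap\ker\xi_3 .
\]

\begin{proposition}\label{first}
For the orbits of $E$ outside a negligible set, $a_{12}a_{23}a_{31}=a_{21}a_{32}a_{13}$, and for each $j$,
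\[
M_ju_j=\tau_ju_j,\qquad M_jz=-\tau_jz\quad(z\in Z).
\]
\end{proposition}

\begin{proof}
The $\C^1$ functions $p_j\wedge(q_j^-+q_j^+-2\nu_j)$ on $\Sigma_2$ vanish on $E$. By Lemma \ref{thin}, so do their differentials, outside a negligible set. At a remaining orbit, every tangent vector $(v_1,v_2,v_3)$ to $\Sigma_2$ therefore satisfies
\begin{equation}\label{diff}
\dot q_j^-+\dot q_j^+-2\dot\nu_j-c_jv_j\equiv0\pmod{p_j},
\end{equation}
where the dot is the derivative along this vector. For $i\ne j$ define
\[
\pi_{ij}:T_j\to T_i,\qquad \pi_{ij}v=\frac1{a_{ij}}\Bigl(v-\frac{\xi_i(v)}{a_{ij}}\,p_j\Bigr).
\]
It is an isomorphism, because $a_{ji}\ne0$. Modulo $p_j$ we have
\[
\dot q_j^\pm\equiv\pi_{j,j\pm1}v_{j\pm1}-\dot\xi_j(q_j^\pm)\,q_j^\pm,\qquad q_j^\pm\equiv\nu_j\pm u_j .
\]
Thus \eqref{diff} becomes
\begin{equation}\label{jac}
\pi_{j,j-1}v_{j-1}+\pi_{j,j+1}v_{j+1}=M_jv_j,\qquad j=1,2,3.
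\end{equation}
Each of these three equations defines a subspace of dimension $2n$ of $T_1\oplus T_2\oplus T_3$ which contains the tangent space of $\Sigma_2$. So the three equations are equivalent. Considering the solutions with $v_2=0$, and then those with $v_3=0$, we find
\begin{equation}\label{M}
M_1=-\pi_{13}\pi_{23}^{-1}\pi_{21}=-\pi_{12}\pi_{32}^{-1}\pi_{31}.
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$ and $z\in Z$, substitution gives
\begin{equation}\label{pi}
\pi_{ij}u_j=-\frac{a_{il}}{a_{ij}a_{jl}}\,u_i,\qquad \pi_{ij}z=\frac z{a_{ij}} .
\end{equation}
Put $\tau'=a_{32}/(a_{31}a_{12})$. Applied to $u_1$, formula \eqref{M} gives
\[
M_1u_1=\frac{\tau_1^2}{\tau'}\,u_1=\frac{\tau'^2}{\tau_1}\,u_1 .
\]
Hence $\tau_1^3=\tau'^3$, so $\tau_1=\tau'$. This is the stated relation between the $a_{ij}$, and it gives $M_1u_1=\tau_1u_1$. Applied to $z$, formula \eqref{M} gives $M_1z=-\tau_1z$. The other indices follow by cyclic permutation.
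\end{proof}

\subsection{Second variation with one vertex fixed}

When $d=2$, the endomorphism $N_j$ is a scalar, and we put $P_j=[\nu_j-N_jp_j]\in\RP^2$. This point lies on $L(p_j)$ and depends only on $p_j$.

\begin{proposition}\label{second}
If $d\ge3$, then $E$ is negligible. If $d=2$, then for the orbits of $E$ outside a negligible set, $B_1=B_2=B_3=0$, the three lines $H(p_j)$ are not concurrent, and
\begin{equation}\label{P}
P_j=H(p_{j-1})\cap H(p_{j+1}).
\end{equation}
\end{proposition}

\begin{proof}
Fix the $j$-th vertex of an orbit of $E$, and let the other two vary in $\Sigma_j$. On this $n$-dimensional fibre, $N_j$ and $B_j$ are constant. Hence
\[
\Psi_j=M_ju_j-\tau_ju_j=2N_ju_j+\bigl(2B_j(u_j,u_j)+c_j-\tau_j\bigr)u_j
\]
is a $\C^1$ function on the fibre, with values in $T_j$. The orbits where $\Psi_j$ vanishes but its differential along the fibre does not are negligible. In the measurable case, this follows from Lemma \ref{thin} on each fibre and Fubini's theorem. In the smooth case, $\Psi_j$ is $\C^1$ on all of $\Sigma_j$, and Lemma \ref{thin} applies directly. It remains to study an orbit at which Proposition \ref{first} holds and the three fibre differentials vanish.

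Multiply the $p_j$ and $\xi_j$ by non-zero constants, and rescale $\nu_j$ to keep $\xi_j(\nu_j)=1$. This multiplies each $\Psi_j$ by a non-zero constant and does not move $P_j$. We can make five of the $a_{ij}$, $i\neq j$, equal to $1$ at our orbit. The sixth is then $1$ by Proposition \ref{first}, and $\tau_j=1$. The matrix $(a_{ij})$ now has determinant $2$. So the $\xi_j$ are independent, $\dim Z=d-2$, and $T_j=\R u_j\oplus Z$. Put $\beta_j=B_j(u_j,u_j)$.

Differentiate along $\Sigma_1$ with $v_1=0$ and $v_2=u_2$. By \eqref{jac} and \eqref{pi}, $v_3=-u_3$. The quantities $q_1^\pm$ and $\tau_1$ do not depend on the scaling of $p_2$ and $p_3$, so we may compute with
\[
\dot p_2=\tfrac12(p_3-p_1),\qquad \dot p_3=\tfrac12(p_2-p_1).
\]
We get $\dot q_1^+=\frac12(p_3-p_1-p_2)$ and $\dot q_1^-=\frac12(p_2-p_1-p_3)$. Hence $\dot u_1=-u_1$ and $\dot c_1=-1$. Moreover
\[
\dot\tau_1=\dot a_{23}-\dot a_{21}-\dot a_{13}
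=\dot\xi_2(p_3-p_1)+\xi_2(\dot p_3)-\xi_1(\dot p_3)=2\beta_2-1 .
\]
It follows that
\[
0=\dot\Psi_1=-\Psi_1+(-4\beta_1-1-2\beta_2+1)u_1=-2(2\beta_1+\beta_2)u_1 .
\]
By cyclic permutation, $\beta_{j+1}=-2\beta_j$ for all $j$. Thus $\beta_1=-8\beta_1$, and all the $\beta_j$ vanish.

Suppose $d\ge3$, and take $z\in Z\setminus\{0\}$. Differentiate along $\Sigma_1$ with $v_1=0$ and $v_2=z$. Now $\dot u_1=z$, so modulo $u_1$,
\[
0=\dot\Psi_1\equiv2N_1z+(c_1-\tau_1)z\equiv M_1z-\tau_1z=-2z .
\]
This is impossible, so $E$ is negligible.

Suppose $d=2$. Then $\beta_j=0$ means $B_j=0$, and $\Psi_1=0$ reads $2N_1+c_1=1$. Therefore
\[
2(\nu_1-N_1p_1)=p_2+p_3-p_1 .
\]
Both $\xi_2$ and $\xi_3$ vanish on this vector, which proves \eqref{P}.
\end{proof}

\subsection{Proof of Theorem \ref{B} and of the multidimensional case of Theorem \ref{A}}

Part 2) of Theorem \ref{A} follows from Lemma \ref{reg} and the measurable case of Proposition \ref{second}. The smooth case gives Theorem \ref{B}, since for $d=2$ the form $B_j$ is a non-zero multiple of the curvature. In the Euclidean ball, any two boundary points at angular distance $2\pi/3$ begin a triangular orbit. These pairs form a manifold of dimension $2d-3$. \qed

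\subsection{Proof of Theorem \ref{A}: planar case}

Let $E$ be a Borel set of orbits of positive measure. By Lemma \ref{reg} and Proposition \ref{second}, after passing to a subset of positive measure we may assume that the conclusions of that proposition hold on $E$.

\emph{We claim that $P_1$ is constant on a subset of $E$ of positive measure.} Suppose not. Consider the triples $(t,t',s)$ such that $(t,s)$ and $(t',s)$ are initial pairs of orbits of $E$, and the fibre $E_s$ has positive measure. They form a set of positive measure. Those with $P_1(t)=P_1(t')$ form a null set, as one sees by fixing $t'$. So there are $t,t'$ with $P_1(t)\ne P_1(t')$ which occur with a set of points $s$ of positive measure. For these $s$, relation \eqref{P} shows that $H(s)$ is the line through $P_1(t)$ and $P_1(t')$.

Thus $H(p_2)$ is constant on a subset of $E$ of positive measure. Apply the same argument to this subset and to the vertices $p_1,p_3$. We get a smaller subset of positive measure on which $H(p_3)$ is constant too. By \eqref{P}, $P_1$ is constant there. This contradiction proves the claim.

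Applying the claim three times, we find a subset of positive measure on which $P_1,P_2,P_3$ are all constant. Its orbits belong to the right-spherical billiard with these vertices.

An orbit belongs to at most one right-spherical billiard, namely the one formed by its tangent lines. So at most countably many such billiards carry a set of orbits of positive measure. By what we have just proved, the other orbits form a null set.

Suppose finally that the $S_j$ are $\C^1$ curves and that the billiard is $3$-reflective at $(p_1,p_2,p_3)$. In the proof of Lemma \ref{reg} we can then take for $G$ a neighbourhood of $p_2$. So the frames are $\C^1$ near $p_2$. The passage from the first side to the second is then a local diffeomorphism, and the same argument applies at $p_3$, and then at $p_1$. By Proposition \ref{second} and continuity, $B_j$ vanishes near $p_j$, so the three mirrors are straight there. Their lines are not concurrent, and by \eqref{P} and continuity the transverse lines pass through the opposite vertices. \qed

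\begin{corollary}\label{lip}
Triangular orbits have measure zero in every Lipschitz domain of Euclidean or hyperbolic space, and in every strictly convex body with a Borel transverse line field.
\end{corollary}

\begin{proof}
Only $d=2$ needs an argument. If the measure were positive, the billiard would agree with a right-spherical one on a set of positive length of each of the three sides. Strict convexity excludes this. In the Euclidean plane, the normals to a line meet at infinity, so the three vertices would be collinear. In the Klein model of the hyperbolic plane, the triangle would be self-polar for the absolute, so one of its sides would miss the disc.
\end{proof}

\section{Orbits of arbitrary period}\label{s4}

In this section we prove Theorem \ref{D}. The hypersurface $S$ and its line field are $\C^\infty$, so each impact $p_j$ is a smooth function of $(p_0,p_1)$ on the open set where it is defined.

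\subsection{Focusing loops}

\begin{definition}
A \emph{focusing loop} is a trajectory $p_0,\dots,p_m=p_0$, with $p_0,\dots,p_{m-1}$ distinct, such that the function $p_m-p_0$ vanishes to infinite order at its initial pair.
\end{definition}

\begin{lemma}\label{loop}
If there is no focusing loop, the set of periodic orbits is thin. In a focusing loop, the first and last sides lie on distinct lines.
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, outside a thin set every zero of every function $p_j-p_i$ has infinite order. Given a periodic orbit outside this set, choose $i<j$ with $p_i=p_j$ and $j-i$ minimal. The billiard map is a local diffeomorphism, so $p_i,\dots,p_j$ is a focusing loop.

If the first and last sides of a loop lie on one line, then $p_{m-1}=p_1$. Hence $m=2$, and the line is $L(p_1)$. The reflection at $p_1$ acts on directions with differential $-\mathrm{Id}$ at $L(p_1)$. With $p_1$ fixed, this gives $d(p_2-p_0)=-2\,dp_0\ne0$, so the loop is not focusing.
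\end{proof}

\subsection{Proof of Theorem \ref{D}: ellipsoids}

A nearly grazing trajectory cannot close after a given number of reflections. We transfer this obstruction to an arbitrary loop by means of a valuation on its Taylor series. The following lemma lets us do so whatever the line field is.

\begin{lemma}\label{dvr}
Let $K$ be a field with a derivation $\delta$. Let $\OO$ be a discrete valuation ring with $\Q\subset\OO\subset K$ and uniformizer $r$, such that $\delta\OO\subset\OO$ and $\delta r=1$. Let $c_1,c_2,\ldots\in K$ satisfy $\delta c_i=0$. Then some ring of fractions of $\OO[c_1,c_2,\dots]$ is a discrete valuation ring with uniformizer $r$.
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of $\OO$. If $u$ is a unit and $l\neq0$ an integer, then $\delta(r^lu)=r^{l-1}(lu+r\delta u)\ne0$. So the non-zero elements of $F$ killed by $\delta$ are units of $\OO$.

We first adjoin a single element $c$. If it is transcendental over $F$, we localize $\OO[c]$ at the prime ideal $(r)$. Otherwise, let $Q$ be its monic minimal polynomial. Applying $\delta$ to $Q(c)=0$ shows that $\delta$ kills the coefficients of $Q$. So they lie in $\OO$, and the discriminant of $Q$ is a unit. Hence $\OO[c]/(r)=(\OO/r)[X]/(Q)$ is a non-zero product of fields. The localization of $\OO[c]$ at a maximal ideal containing $r$ is then a Noetherian local domain with maximal ideal $(r)$, as required.

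In both cases the new ring is stable under $\delta$. So we can adjoin the $c_i$ one after another and take the union. In this union, $r$ is not a unit, and every non-zero element is a unit times a power of $r$.
\end{proof}

Suppose that an ellipsoid has a focusing loop. By a projective map, send a point of $S$ which is not a vertex to infinity, and the rest of $S$ to the paraboloid of points $p(x)=(x,|x|^2,1)$, $x\in\R^n$. The tangent hyperplane at $p(x)$ has an equation $\xi_x$ with $\xi_x(p(x'))=|x'-x|^2$.

Let $x_j$ be the coordinate of the $j$-th impact. Put $w_j=x_{j+1}-x_j$ and $I(w)=w/|w|^2$. Apply to \eqref{law} the linear map $(x',y',t')\mapsto x'-t'x_j$, which kills $p(x_j)$. We obtain
\begin{equation}\label{ball}
I(w_j)=I(w_{j-1})+g(x_j),
\end{equation}
where the smooth map $g:\R^n\to\R^n$ describes the line field (compare \cite{T1,T2}).

After a rotation we can write $w_0=re$, with $e=(1,e_2,\dots,e_n)$, and use $(x_0,e_2,\dots,e_n,r)$ as coordinates near the initial pair of the loop. Let $K$ be the fraction field of the ring of formal power series at that point, and replace all functions by their Taylor series. Then $x_m=x_0$ in $K^n$. Note that $r$ does not vanish at the base point; the argument below is purely algebraic.

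We construct discrete valuation rings $\OO_0\subset\dots\subset\OO_{m-1}\subset K$, with uniformizer $r$ and stable under the $2n$ partial derivatives, such that $x_j,w_j\in\OO_j^n$ and
\begin{equation}\label{ind}
x_j\equiv x_0+jre,\qquad w_j\equiv re\pmod{r^2\OO_j}.
\end{equation}
For $\OO_0$, take the localization of the polynomial ring $\R[x_0,e_2,\dots,e_n,r]$ at $(r)$.

Suppose that $\OO_j$ is constructed and $j<m-1$. Then $x_{j+1}=x_j+w_j$ satisfies the required congruence. The matrix $J=\partial x_{j+1}/\partial x_0$ is congruent to the identity modulo $r$, so it is invertible over $\OO_j$. The derivation
\[
\delta=\partial_r-\bigl(J^{-1}\partial_rx_{j+1}\bigr)\cdot\partial_{x_0}
\]
preserves $\OO_j$ and satisfies $\delta r=1$ and $\delta x_{j+1}=0$. By the chain rule, it kills the components of all the $(\partial^\alpha g)(x_{j+1})$. Adjoin these components by Lemma \ref{dvr}, and call the result $\OO_{j+1}$. The ring they generate over $\OO_j$ is stable under the partial derivatives, again by the chain rule. So is its ring of fractions $\OO_{j+1}$.

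Since $|e|^2$ is a unit, \eqref{ball} and \eqref{ind} give $rI(w_{j+1})\equiv rI(w_j)\equiv I(e)$ modulo $r$. Applying $I$, we get $w_{j+1}/r\equiv e$ modulo $r$. This completes the induction.

Finally, $x_m-x_0\equiv mre\not\equiv0$ modulo $r^2\OO_{m-1}$, which contradicts $x_m=x_0$. So there is no focusing loop, and Lemma \ref{loop} gives part 1). \qed

\subsection{Proof of Theorem \ref{D}: generic tables}

Let $p_0,\dots,p_{m-1}$ be distinct points of $S$. Near $p_j$, write $S$ as the graph of a function $h_j$ over one of the coordinate hyperplanes. By the \emph{data} of these points we mean their graph coordinates and the Taylor coefficients of the $h_j$ there.

\begin{lemma}\label{gen}
For a residual set of embeddings, the following holds for every finite family of distinct points. There is an integer $N$ such that the Taylor coefficients of $h_0$ of order at least $N$ are algebraically independent over the field generated by all the other data.
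\end{lemma}

\begin{proof}
Fix $m$, an order $l$ and the coordinate hyperplanes. The data of order at most $l$ form a point of some $\R^b$, which depends submersively on the multijet of the embedding. There are countably many algebraic varieties in this space defined over $\Q$ and of codimension greater than $mn$. The real points of each form a finite union of manifolds of codimension greater than $mn$. The $m$ points depend on only $mn$ parameters. So by the multijet transversality theorem \cite[II.4.13]{GG}, the data of a generic embedding avoid all these varieties, for all $m$, $l$ and all choices of hyperplanes.

For such an embedding, the data of order at most $l$ have transcendence degree at least $b-mn$ over $\Q$. Extract a transcendence basis by going through all the data by increasing order. At most $mn$ of them are left out, and each of these is algebraic over the preceding ones. Any $N\ge2$ larger than their orders has the required property.
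\end{proof}

Let $S$ be as in Lemma \ref{gen}, and suppose that some line field has a focusing loop $p_0,\dots,p_m$. Let $\ell_j$ be the line $p_jp_{j+1}$ and $x_j$ the graph coordinate of $p_j$, considered as functions of $\ell_0$. Let $K$ be the fraction field of the formal power series at the first side of the loop, in a standard affine chart of the space of lines. As before, $x_m=x_0$ in $K^n$.

A line of direction $(v,v')$ meeting the graph of $h_j$ transversally over $x$ has a \emph{slope}
\[
U=\frac{v}{v'-dh_j(x)v}\in\R^n,
\]
and $(x,U)$ are coordinates on such lines. By \eqref{law}, the reflection is $U\mapsto2\gamma_j(x)-U$, where $\gamma_j$ is the slope of $L$. Let $\partial_{j,a}$ be the derivation of $K$ with respect to the $a$-th component of the slope of $\ell_j$ at $p_j$, with $x_j$ fixed. Let $U^+$ and $U^-$ be the slopes of $\ell_0$ at $p_0$ and of $\ell_{m-1}$ at $p_m$. By Lemma \ref{loop}, $U^+\ne U^-$.

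\emph{Deformation of the loop.} Let $f$ be any formal series in $n$ variables, centred at the base value of $x_0$ and vanishing to order at least $N$. In characteristic zero, a derivation can be prescribed freely on algebraically independent elements, and it extends to every field extension. So by Lemma \ref{gen}, there is a derivation $D$ of the field $\R$ which kills the coordinates of the vertices and satisfies, coefficient by coefficient,
\[
Dh_0=f,\qquad Dh_j=0\quad(0<j<m).
\]
Apply the ring homomorphism $a\mapsto a+\varepsilon Da$, with $\varepsilon^2=0$, to the coefficients of all our series. It fixes the base points, and it commutes with products, partial derivatives and substitution. So it preserves the incidence relations, the reflection laws and the identity $x_m=x_0$. This identity therefore also holds for the mirrors $h_0+\varepsilon f,h_1,\dots,h_{m-1}$ with the fields $\gamma_j+\varepsilon D\gamma_j$.

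The deformation of $h_0$ moves the graph coordinate of the intersection with a fixed line by $\varepsilon fU$. The deformation of $\gamma_j$ changes the slope of the reflected line by $2\varepsilon D\gamma_j$. The coefficient of $\varepsilon$ in $x_m-x_0$ thus gives
\begin{equation}\label{abel}
f(x_0)\,(U^+-U^-)=2\sum_{j=1}^{m-1}\sum_{a=1}^n(D\gamma_j)_a(x_j)\;\partial_{j,a}x_0 ,
\end{equation}
where we used $\partial_{j,a}x_m=\partial_{j,a}x_0$.

\emph{Elimination of the line field.} Take a component of \eqref{abel} in which $U^+-U^-$ is non-zero, and divide by this factor. This writes $f(x_0)$ as a finite sum of terms $\phi(x_j)\,b$. Here $\phi$ is a formal series which may depend on $f$, while $b\in K\setminus\{0\}$ does not. For each index $j$ which occurs, one of the $\partial_{j,a}$, call it $\delta_j$, satisfies
\[
\delta_jx_j=0,\qquad \delta_jx_0\ne0 .
\]
The operator $\delta_j-(\delta_jb)/b$ kills the term $\phi(x_j)b$. It turns each other term of index $j$ into at most one term of index $j$. It turns each term of index $i\ne j$ into finitely many terms of index $i$. By applying such operators, we can therefore remove all the terms of one index, then all those of the next, and so on. The operators do not depend on $f$. We arrive at a linear equation
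\[
\sum_\alpha b_\alpha\,(\partial^\alpha f)(x_0)=0,\qquad b_\alpha\in K,
\]
satisfied by every $f$ of order at least $N$. Its principal symbol is a product of the non-zero linear forms $\zeta\mapsto\zeta\cdot\delta_jx_0$, so it is non-zero.

Now take $f=y^N\psi$, where $y$ is an affine coordinate vanishing at the base point. We obtain a differential operator in $\psi$ which has non-zero principal symbol and kills all polynomials. This is impossible: testing on monomials by increasing degree shows that all its coefficients vanish.

Hence no line field on $S$ has a focusing loop, and Lemma \ref{loop} gives part 2). \qed

\end{document}
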